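\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\md}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\rcp}{\rho_{\mathrm{cp}}}
\DeclareMathOperator{\dv}{div}
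\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Self-diffusion of hard spheres with inertia]
{Positive Self-Diffusion for Hard Spheres with Inertia up to Close Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the self-diffusion coefficient of hard spheres under kinetic
Langevin dynamics is strictly positive in every dimension $d\ge2$, at every
density below close packing and for every positive friction. Smooth pair
forces of finite range, attractive or repulsive, are allowed. The equilibrium
mean square displacement of a tagged sphere is comparable to $\min\{t^2,t\}$
at all times, uniformly in the volume. Positivity was known for spheres
without inertia. The proof separates dynamics from geometry. A
forward--backward martingale identity turns any divergence free vector field
on configuration space into a lower bound on the displacement. We construct
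such a field, with $H^1$ norm bounded independently of the volume, by moving
a large cavity through an auxiliary packing.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether a hard sphere with inertia can stop diffusing when
the surrounding fluid is dense, and shows that it cannot. The spheres collide
elastically, their velocities are coupled to a heat bath, and the system is
in equilibrium in dimension $d\ge2$. For every density below close packing
and every positive strength of the coupling, the self-diffusion coefficient
stays bounded away from zero in the thermodynamic limit. Nothing is assumed
about the phase of the system or the decay of its correlations.

Without inertia the process is reversible. Its diffusion coefficient is the
infimum of a Dirichlet form, and this form charges every displacement of
every sphere. With inertia the noise acts on the velocities only, and the
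Dirichlet form vanishes on all functions of the positions. Moreover, one
cannot freeze the distant spheres by discarding terms of the generator.

We replace the variational formula by an identity on path space. From a
divergence free vector field on configuration space we build a martingale
which is, up to boundary terms, a backward martingale as well. Its covariance
with the displacement of the tagged sphere can then be computed exactly. The
resulting bound holds at every finite time and uses no ergodicity of the hard
sphere dynamics. Inertia enters only through the norm of the field: we need
control in $H^1$, and not merely in $L^2$.

What remains is a static problem. We sample a packing with a fixed number $M$
of additional spheres and remove the $M$ spheres nearest to the tagged one.
The tagged sphere now sits in a cavity. To advance the cavity, we carry
spheres from its front wall to the vacant sites at its back. The auxiliary
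packing never changes, so the cavity can travel any distance at no further
cost in probability. It can be stopped by an arch of nearly touching spheres,
but such arches are rare and the cavity is routed around them.

The question comes from the theory of the glass transition. Mode coupling
theory predicts that the self-diffusion coefficient of hard spheres vanishes
at a density well below close packing, both for Newtonian dynamics
(Bengtzelius, G\"otze and Sj\"olander \cite{BGS}) and for Brownian dynamics
(Szamel and L\"owen \cite{SL}).

For reversible systems, invariance principles for a tagged particle go back
to Kipnis and Varadhan \cite{KV}, Guo and Papanicolaou \cite{GP}, and
De~Masi, Ferrari, Goldstein and Wick \cite{DFGW}; see Conrad, Fattler and
Grothaus \cite{CFG} for singular potentials. Positivity of the limiting
variance is a separate problem. It was treated by Spohn \cite{Sp} for lattice
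gases, and by Toninelli and Biroli \cite{TB} and Blondel and Toninelli
\cite{BT} for kinetically constrained lattice gases. We owe to the last two
works the idea that a rare cluster of vacancies can carry a tracer through a
dense system.

With inertia, the motion of one particle in a fixed potential was studied by
Papanicolaou and Varadhan \cite{PV} and by Hairer and Pavliotis \cite{HP}.
Benabou \cite{Ben} obtained an invariance principle for a tagged particle
among Ornstein--Uhlenbeck particles with smooth interaction. For Newtonian
hard spheres, Bodineau, Gallagher and Saint-Raymond \cite{BGSR} derived
Brownian motion in a limit in which the volume fraction tends to zero.

The closest earlier result is due to Osada \cite{Os}. He proved that the
self-diffusion matrix of Brownian particles with a hard core is positive for
$d\ge2$ and all activities. His dynamics is the overdamped one, which is
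reversible. We know of no earlier lower bound, at fixed density and uniform
in the volume, for spheres in dimension $d\ge2$ that have both inertia and a
hard core.

\subsection{The model}
Let $d\ge2$, let $\T=\R^d/L\Z^d$ and write $V=L^d$. The closed ball of radius
$r$ about $x$ is $B(x,r)$, and $\omega_d$ is the volume of the unit ball.
The spheres have diameter one and mass one, and the temperature is one. Fix
an even function $\phi\in C_c^\infty(\R^d)$; pure hard spheres correspond to
$\phi=0$. The side $L$ is always large compared with the range of $\phi$. Put
\[
 \Omega_N=\{q\in\T^N:\ |q_i-q_j|>1\text{ for }i\ne j\},\qquad
 U(q)=\sum_{i<j}\phi(q_i-q_j),
\]
and define the canonical Gibbs measure by
\[
 \mu_N(\md q)=Z_N^{-1}\one_{\Omega_N}(q)\,e^{-U(q)}\,\md q,\qquad
 Z_N=\int_{\Omega_N}e^{-U(q)}\,\md q .
\]
The \emph{close packing density} $\rcp$ is the limit, as $s\to\infty$, of
$s^{-d}$ times the largest number of points of $[0,s]^d$ with mutual
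distances at least one.

\begin{assumption}\label{ass}
Numbers $0<\rho_0\le\rho_1<\rcp$ are fixed, and $\rho_0V\le N\le\rho_1V$.
\end{assumption}

Let $\gamma>0$ be the friction and let $W$ be a standard Brownian motion in
$\R^{dN}$. As long as $q\in\Omega_N$, the state $X=(q,v)$ solves
\begin{equation}\label{eq:sde}
 \md q=v\,\md t,\qquad
 \md v=-\nabla U(q)\,\md t-\gamma v\,\md t+\sqrt{2\gamma}\,\md W .
\end{equation}
When $u=q_i-q_j$ reaches length one, the two velocities jump to
\begin{equation}\label{eq:collision}
 v_i-\big((v_i-v_j)\cdot u\big)u\qquad\text{and}\qquad
 v_j+\big((v_i-v_j)\cdot u\big)u .
\end{equation}
We start from equilibrium: $X_0$ is independent of $W$ and has law
$\mu_N\otimes\cN$, where $\cN$ is the standard Gaussian measure on $\R^{dN}$.
Write $\Theta(q,v)=(q,-v)$. The following facts are proved in the appendix.

\begin{proposition}\label{prop:dynamics}
Suppose that $N\ge2$ and $Z_N>0$. Almost surely all collisions are binary,
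and finitely many occur in any bounded time interval. The process $X$ is
stationary. For every $t>0$, the right continuous version of
$(\Theta X_{t-s})_{0\le s\le t}$ has the law of $(X_s)_{0\le s\le t}$.
\end{proposition}

The tagged sphere is the first one. Its displacement is
\[
 Q_t=\int_0^tv_1(s)\,\md s\ \in\R^d .
\]

\subsection{Admissible fields}
The link between the two halves of the proof is the following class of vector
fields. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm.

\begin{definition}\label{def:admissible}
A smooth map $J=(J_1,\dots,J_N):\T^N\to(\R^d)^N$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item $J_i(q)=0$ whenever $|q_i-q_j|=1$ for some $j$;
\item $\dv(e^{-U}J)=0$ in $\Omega_N$.
\end{enumerate}
Its \emph{flux} is the vector $\int J_1\,\md\mu_N\in\R^d$.
\end{definition}

\section{Main results: diffusive bounds for the tagged sphere}

\subsection{Bounds uniform in the volume}

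\begin{theorem}\label{thm:finite}
There are $c>0$ and $L_0<\infty$, depending only on $d,\phi,\rho_0,\rho_1$,
with the following property. If $L\ge L_0$ and Assumption~\ref{ass} holds,
then for all $\gamma>0$, all $t>0$ and all unit vectors $e\in\R^d$,
\begin{equation}\label{eq:main}
 c\,\min\Big\{t^2,\ \frac{\gamma t}{1+\gamma^2}\Big\}
 \;\le\;\E\big[(e\cdot Q_t)^2\big]
 \;\le\;\min\Big\{t^2,\ \frac{2t}{\gamma}\Big\}.
\end{equation}
Moreover, there is $c_\gamma>0$, depending in addition on $\gamma$, such that
$\PP(|e\cdot Q_t|\ge c_\gamma\sqrt t)\ge c_\gamma$ for all $t\ge1$.
\end{theorem}

By stationarity,
\[
 \frac{\E[(e\cdot Q_t)^2]}{2t}
 =\int_0^t\Big(1-\frac st\Big)\,
 \E\big[(e\cdot v_1(0))(e\cdot v_1(s))\big]\,\md s .
\]
Thus the theorem bounds the Green--Kubo integral from below, in whichever
order the limits $t\to\infty$ and $L\to\infty$ are taken. For $\gamma\ge1$
the two sides of \eqref{eq:main} agree up to a factor independent of $t$ and
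$\gamma$. The uniformity in $L$ is the main point, since the motion of the
center of mass accounts only for a diffusion coefficient $1/(\gamma N)$.

\subsection{The thermodynamic limit}

\begin{theorem}\label{thm:infinite}
Fix $\gamma>0$, and let $L\to\infty$ under Assumption~\ref{ass}. The laws of
$Q$ on $C([0,\infty),\R^d)$ are tight, and every limit point $Q^\infty$
satisfies \eqref{eq:main}. The processes
$(\lambda^{-1/2}Q^\infty_{\lambda t})_{t\ge0}$, $\lambda\ge1$, are tight as
well. Every limit point $Y$ as $\lambda\to\infty$ satisfies
\[
 \frac{c\,\gamma}{1+\gamma^2}\,t\;\le\;\E\big[(e\cdot Y_t)^2\big]
 \;\le\;\frac{2}{\gamma}\,t\qquad\text{for all $t>0$ and $|e|=1$.}
\]
\end{theorem}

\begin{remark}[What is not proved]
We do not prove that $Y$ is a Brownian motion. Our bounds are equilibrium
averages, and they do not exclude that some fraction of the spheres is
trapped. They give nothing for $\gamma=0$. The constant $c$ is extremely
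small, so the theorems are compatible with a dramatic slowing down at high
density. Finally, the proof needs $d\ge2$. On the line the particles keep
their order, and colliding Brownian particles are subdiffusive \cite{Har}.
\end{remark}

\section{Sources of free volume: background and equilibrium estimates}

We need to compare Gibbs measures with different numbers of spheres. In the
grand canonical ensemble this comparison is part of the definition. In the
canonical ensemble it amounts to a bound on the chemical potential.
Estimates of this kind are classical, see Dobrushin and Minlos \cite{DM},
Ginibre \cite{Gin} and Ruelle \cite{Rue}. We include proofs of the versions
that we use.

Fix $\rho_1<\rho<\rho'<\rcp$. Choose $b<\infty$ such that
$\sum_i|\phi(x-y_i)|\le b$ for every $x$ and every family $(y_i)$ with mutual
distances at least one. In this section constants depend only on
$d,\phi,\rho_0,\rho,\rho'$.

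\begin{lemma}[Cost of one more sphere]\label{lem:ratio}
There is $c_0>0$ such that, for all large $L$ and all $0\le n\le\rho V$, we
have $Z_n>0$ and
\[
 c_0V\le Z_{n+1}/Z_n\le e^bV .
\]
\end{lemma}

\begin{proof}
Since $\rho'<\rcp$, there is $\eta\in(0,1/2)$ with the following property.
Every box $\Lambda$ with sufficiently long sides contains at least
$\rho'|\Lambda|$ points, called sites, whose mutual distances exceed
$1+2\eta$ and whose distance from $\partial\Lambda$ is at least $2$. In
particular $Z_n>0$ for $n\le\rho'V$.

Put $A_n=Z_{n+1}/Z_n$. For $y\in\Omega_n$ let
\[
 \beta(x)=\one\{|x-y_i|>1\text{ for all }i\}\,e^{-\sum_i\phi(x-y_i)} .
\]
Then $A_n$ is the $\mu_n$-expectation of $\int\beta$. Hence
$e^{-b}(V-n\omega_d)\le A_n\le e^bV$, and we may assume $n\ge V/(2\omega_d)$.

Insert two spheres and discard the positions in which they interact with each
other. This shows that $A_nA_{n+1}$ is at least the expectation of
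$(\int\beta)^2-C_1\int\beta$. By Jensen's inequality we get Ginibre's bound
\begin{equation}\label{eq:ginibre}
 A_{n+1}\ge A_n-C_1 .
\end{equation}
So it is enough to find a large $A_{n'}$ with $n'$ slightly below $n$.

Cut $\T$ into $H$ congruent slabs and put
$k=\lfloor(\rho'-\rho)V/H\rfloor$, with $H$ so large that $k\le n/2$. Let
$\bar Z_j=Z_j/j!$, and let $\bar Z'_j$ be the same quantity with all centers
required to lie outside the first slab. In any configuration of $n-k$
spheres some slab contains at most $\rho V/H$ centers. Therefore
\[
 \bar Z_{n-k}\le H\sum_{j\le\min\{\rho V/H,\,n-k\}}
 \bar Z'_{n-k-j}\,\frac{(e^bV/H)^j}{j!}.
\]
For these $j$ we have $j+k\le\rho'V/H$. Placing $j+k$ centers within distance
$\eta$ of distinct sites of the first slab gives
$\bar Z_n\ge\bar Z'_{n-k-j}\,c_1^{\,j+k}$, where
$c_1=\min\{1,e^{-b}\omega_d\eta^d\}$. Consequently
\[
 \bar Z_{n-k}\le H\exp(e^bV/H)\,c_1^{-\rho'V/H}\,\bar Z_n
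 \le e^{C_2k}\bar Z_n
\]
when $L$ is large in terms of $H$. Here $C_2$ does not depend on $H$. Since
$\bar Z_n/\bar Z_{n-k}=\prod_{i=1}^kA_{n-i}/(n-i+1)$, some $i\le k$ has
$A_{n-i}\ge e^{-C_2}n/2$. By \eqref{eq:ginibre},
\[
 A_n\ge e^{-C_2}V/(4\omega_d)-C_1\rho'V/H ,
\]
and it remains to choose $H$ large.
\end{proof}

A first consequence is a bound on the correlation functions. Let
$n\le\rho V$ and $z_0=e^b\rho/c_0$. Removing $k$ spheres changes $U$ by at
most $bk$, and $n^kZ_{n-k}/Z_n\le(\rho/c_0)^k$. Hence, for $F\ge0$,
\begin{equation}\label{eq:ruelle}
 \int\sum_{i_1,\dots,i_k\text{ distinct}}F(y_{i_1},\dots,y_{i_k})\,\mu_n(\md y)
 \;\le\;z_0^k\int_{\Omega_k}F(y)\,\md y .
\end{equation}

\begin{lemma}[Nearly empty regions are rare]\label{lem:empty}
There is $\alpha>0$ with the following property. Let $r\ge8$,
$M=\lfloor\alpha r^d\rfloor$, $L>2r$ and $\rho_0V\le n\le\rho V$. If
$D\subset\T$ is a union of $h$ disjoint balls of radius $r-3$, then
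\[
 \mu_n(\text{$D$ contains at most $hM$ centers})\le2^{-hM}.
\]
\end{lemma}

\begin{proof}
Let $p_j$ be the probability that $D$ contains exactly $j$ centers. Let
$I_j$ be $n/Z_n$ times the integral of $e^{-U}$ over the configurations in
$\Omega_{n-1}$ with exactly $j$ centers in $D$. Let $D^-$ be the union of the
concentric balls of radius $r-4\ge r/2$. Integrating the last center over
$\T\setminus D$, or over $D^-$, gives
\[
 (n-j)\,p_j\le e^bVI_j,\qquad
 (j+1)\,p_{j+1}\ge e^{-b}\big(|D^-|-j\omega_d\big)I_j .
\]
For $j<2hM$ we have $j+1\le2^{d+1}\alpha|D^-|/\omega_d$. If $\alpha$ is
small, then $j\omega_d\le|D^-|/2$ and $j\le\rho_0V/2$, and so
\[
 p_j\le\frac{2^{d+3}e^{2b}\alpha}{\rho_0\,\omega_d}\,p_{j+1}\le\tfrac12\,p_{j+1}.
\]
Thus $\sum_{j\le hM}p_j\le2^{-hM}\sum_{j\le hM}p_{j+hM}\le2^{-hM}$.
\end{proof}

\section{Key lemma: from admissible fields to diffusion}

All that we need about the dynamics is contained in one lemma. Its proof uses
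the forward--backward decomposition of Lyons and Zheng \cite{LZ}. The bound
is a finite time relative of the variational formulas for non-reversible
processes in \cite{KLO}. Test functions that are linear in the velocity, with
coefficients in $H^1$, are a standard tool for kinetic Poincar\'e
inequalities \cite{AAMN}. Bounding the variance of a current through its
covariance with a martingale is the method behind the thermodynamic
uncertainty relations, see Dieball and Godec \cite{DG}.

\begin{lemma}\label{lem:key}
Let $e\in\R^d$ be a unit vector and let $t>0$.
\begin{enumerate}[(i)]
\item We have $\E[(e\cdot Q_t)^2]\le\min\{t^2,2t/\gamma\}$ and
$\E[(e\cdot Q_t)^4]\le12\,t^2/\gamma^2$.
\item Let $J$ be admissible with flux $e$, and let $K=\frac12(DJ+DJ^\top)$.
Then
\[
 \E\big[(e\cdot Q_t)^2\big]\;\ge\;
 t^2\bigg[\Big(1+\frac{\gamma t}2\Big)\int|J|^2\,\md\mu_N
 +\frac t{2\gamma}\int|K|^2\,\md\mu_N\bigg]^{-1}.
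\]
\end{enumerate}
\end{lemma}

\begin{proof}
The noise can be read off from the path:
\[
 \sqrt{2\gamma}\,W_s=v(s)-v(0)-\sum_{0<u\le s}\Delta v(u)
 +\int_0^s\big(\nabla U(q)+\gamma v\big)\,\md u .
\]
Let $\tilde X$ be the reversed process on $[0,t]$ from
Proposition~\ref{prop:dynamics}, and let $\tilde W$ be the same functional of
$\tilde X$. Then $\tilde W$ is a Brownian motion in the filtration of
$\tilde X$. Reversal changes the sign of the friction term and of no other
term. Hence
\begin{equation}\label{eq:backward}
 \tilde W_s=\hat W_t-\hat W_{t-s},\qquad\text{where}\quad
 \hat W_s=W_s-\sqrt{2\gamma}\int_0^sv(u)\,\md u .
\end{equation}
In particular $\int_0^tv\,\md u=(W_t-\tilde W_t)/\sqrt{2\gamma}$. Minkowski's
inequality now gives the two bounds in (i) that involve $\gamma$. The bound
$t^2$ follows from stationarity.

For (ii), let $H(q,v)\in\R^{dN}$ be smooth in $q$ and affine in $v$. Define
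the It\^o integrals
\[
 I_t(H)=\int_0^tH(X_s)\cdot\md W_s,\qquad
 \hat I_t(H)=\int_0^tH(\Theta\tilde X_s)\cdot\md\tilde W_s .
\]
Both are square integrable by stationarity. As $\tilde X_0=\Theta X_t$ almost
surely,
\begin{equation}\label{eq:centered}
 \E\big[\hat I_t(H)\,\big|\,X_t\big]=0 .
\end{equation}
By \eqref{eq:backward}, $\hat I_t(H)$ is the limit in probability of the
right point sums
$\sum_kH(X_{t_{k+1}})\cdot(\hat W_{t_{k+1}}-\hat W_{t_k})$. The process
$H(X)$ is a semimartingale with finitely many jumps, and $W$ is continuous.
So the sum of the covariations of their components is
$\sqrt{2\gamma}\int_0^t\dv_vH(X_s)\,\md s$. It follows that
\begin{equation}\label{eq:difference}
 I_t(H)-\hat I_t(H)=\sqrt{2\gamma}\int_0^t\big(v\cdot H-\dv_vH\big)(X_s)\,\md s .
\end{equation}

Now put $f(q,v)=v\cdot J(q)$. By Definition~\ref{def:admissible}(i), $f(X)$
does not jump at collisions. By Definition~\ref{def:admissible}(ii),
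$J\cdot\nabla U=\tr K$ in $\Omega_N$. It\^o's formula gives
\[
 f(X_t)-f(X_0)=\int_0^t\big(v\cdot Kv-\tr K-\gamma\,v\cdot J\big)(X_s)\,\md s
 +\sqrt{2\gamma}\,I_t(J).
\]
The integrand equals $v\cdot H-\dv_vH$ for $H=Kv-\gamma J$. By
\eqref{eq:difference}, for every $t$, almost surely,
\begin{equation}\label{eq:twosided}
 S_t:=f(X_0)+\frac{I_t(Kv+\gamma J)}{\sqrt{2\gamma}}
 \;=\;f(X_t)+\frac{\hat I_t(Kv-\gamma J)}{\sqrt{2\gamma}} .
\end{equation}
Let $s\le t$. The first expression shows that $S$ is a martingale. Using this
fact, and then the second expression and \eqref{eq:centered} at time $s$, we
find
\[
 \E\big[e\cdot v_1(s)\,S_t\big]=\E\big[e\cdot v_1(s)\,S_s\big]
 =\E\big[e\cdot v_1(s)\,f(X_s)\big]=\int e\cdot J_1\,\md\mu_N=1 .
\]
Therefore $\E[(e\cdot Q_t)S_t]=t$. By the It\^o isometry,
\[
 \E[S_t^2]=\int|J|^2\,\md\mu_N
 +\frac t{2\gamma}\int\big(|K|^2+\gamma^2|J|^2\big)\,\md\mu_N .
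\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Moving a cavity: construction of an admissible field}

This section proves the following static statement.

\begin{proposition}\label{prop:field}
There are $C,L_0<\infty$, depending only on $d,\phi,\rho_0,\rho_1$, such that
the following holds. If $L\ge L_0$ and Assumption~\ref{ass} is satisfied,
then for every unit vector $e$ there is an admissible field $J$ with flux $e$
and
\[
 \int\big(|J|^2+|DJ|^2\big)\,\md\mu_N\le C .
\]
\end{proposition}

\subsection{Good points and two lemmas}
Let $r$ be a large number, independent of $L$. With $\alpha$ from
Lemma~\ref{lem:empty}, set
\[
 M=\lfloor\alpha r^d\rfloor,\qquad \ve=r^{-1},\qquad \delta=r^{-2d},\qquad
 \sigma=1+\delta/2,\qquad n=N-1+M .
\]
For large $L$ we have $\rho_0V\le n\le\rho V$. The auxiliary configuration is
$y=(y_2,\dots,y_{N+M})\in\T^n$. The center of the cavity is a point $x\in\T$.
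We write $\langle\cdot\rangle$ for the average with respect to
$V^{-1}\md x\otimes\mu_n(\md y)$.

\begin{definition}
Let $s\in\{1,2,3\}$. A point $x$ is \emph{$s$-good} for $y\in\T^n$ if
\begin{enumerate}[(G1)]
\item more than $M$ of the $y_i$ lie in $B(x,r-s)$;
\item any two of the $y_i$ in $B(x,10r+s)$ satisfy
\[
 |y_i-y_j|>1+s\delta\qquad\text{and}\qquad\big||y_i-x|-|y_j-x|\big|>s\delta;
\]
\item no $d+2$ of the $y_i$ in $B(x,10r+s)$ are connected by links of length
at most $1+2s\ve$.
\end{enumerate}
We say \emph{good} for $1$-good.
\end{definition}

The first lemma gives the routes of the cavity. The number $j_a(x,y)$ is the
flow from $x$ to $x+\ell e_a$, where $e_1,e_2$ are the first two coordinate
vectors.

\begin{lemma}[A flow through good points]\label{lem:flow}
For every large $r$ there is $C<\infty$ such that, for all large $L$, there
are $\ell\in[r,2r]$ and smooth functions $j_1,j_2:\T\times\T^n\to\R$,
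symmetric in the $y_i$, with the following properties.
\begin{enumerate}[(i)]
\item If $(x,y)\in\supp j_a$, then $x$ and $x+\ell e_a$ are good for $y$.
\item $\sum_{a=1}^2\big(j_a(x,y)-j_a(x-\ell e_a,y)\big)=0$.
\item $\langle j_1\rangle\ge1/2$ and $\langle j_2\rangle=0$.
\item $\langle j_a^2+|\nabla j_a|^2\rangle\le C$, the gradient being taken in
all variables.
\end{enumerate}
\end{lemma}

The second lemma moves the cavity along one edge of a route. Some condition
on the packing is needed, because even very sparse packings can be locally
jammed \cite{Bor,Kah}. Call a finite set $Y\subset B(0,9r)\subset\R^d$
\emph{loose} if it has more than $M$ points in $B(0,r)$, its mutual distances
exceed $\sigma$, and no $d+2$ of its points are connected by links of length
at most $1+\ve$. A \emph{nearest set} for $x$ is a set $G\subset Y$ of $M$
points such that no point of $Y\setminus G$ is closer to $x$ than a point
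of~$G$.

\begin{lemma}[One step of the cavity]\label{lem:cavity}
Let $r$ be large, let $Y$ be loose and let $|x'|\le2r$. Let $G$ and $G'$ be
nearest sets for $0$ and $x'$. There are smooth paths
$g_*,g_p:[0,1]\to\R^d$, $p\in Y\setminus G$, such that
\begin{enumerate}[(i)]
\item $g_*(0)=0$, $g_*(1)=x'$ and $g_p(0)=p$, and $p\mapsto g_p(1)$ is a
bijection from $Y\setminus G$ to $Y\setminus G'$;
\item at all times, the mutual distances of the paths exceed $\sigma$;
\item the paths starting in $B(0,6r)$ stay there, and the others are
constant.
\end{enumerate}
\end{lemma}

We first deduce the proposition and prove the two lemmas afterwards.

\subsection{From motions to a smooth field}

\begin{proof}[Proof of Proposition~\ref{prop:field} assuming
Lemmas~\ref{lem:flow} and~\ref{lem:cavity}]
Fix $r$ so large that both lemmas apply. From now on constants may depend on
$r$, but not on $L$ or $N$. By linearity it is enough to treat coordinate
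vectors, and after renaming the axes we may take $e=e_1$. The field will be
the current obtained by running the motions of Lemma~\ref{lem:cavity} with
the weights $j_a$.

\smallskip\noindent\textbf{Step 1: reduction to finitely many patterns.}
A loose set has at most $K_0=(18r+1)^d$ points. Put
$\tau=\delta/(10\sqrt{dK_0})$, and let $\ell'$ be the largest multiple of
$\tau$ not exceeding $\ell$. Fix a smooth partition of unity
$(\chi_p)_{p\in\tau\Z^d}$ of $\R^d$ with $\supp\chi_p\subset B(p,\sqrt d\tau)$.
Let $\Gamma=\tau\Z^d\cap B(0,9r)$. Regard the $\chi_p$, $p\in\Gamma$, as
functions on $\T$, and put $\chi_\infty=1-\sum_{p\in\Gamma}\chi_p$. Then
\begin{equation}\label{eq:expand}
 1=\prod_{i=2}^{N+M}\Big(\chi_\infty(y_i-x)+\sum_{p\in\Gamma}\chi_p(y_i-x)\Big).
\end{equation}

Let $(x,y)\in\supp j_a$. Expand \eqref{eq:expand} and consider a term whose
support contains $(x,y)$. It assigns to some labels $i$ a point of $\Gamma$
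within distance $\delta/10$ of $y_i-x$. All other labels have
$|y_i-x|\ge9r-1$. Since $x$ is good, the assigned points are distinct and
form a loose set $Y$. Write $\iota(p)$ for the label assigned to $p\in Y$.
The term is
\begin{equation}\label{eq:term}
 \prod_{p\in Y}\chi_p(y_{\iota(p)}-x)\prod_{i\notin\iota(Y)}\chi_\infty(y_i-x).
\end{equation}
By (G1) and (G2) at $x$ and at $x+\ell e_a$, the set $Y$ has unique nearest
sets $G$ for $0$ and $G'$ for $\ell'e_a$. Moreover $\iota(G)$ and $\iota(G')$
label the $M$ points of $y$ nearest to $x$ and to $x+\ell e_a$, respectively.

Consider all triples $(a,\ell',Y)$ with $a\in\{1,2\}$,
$\ell'\in\tau\Z\cap[0,2r]$ and $Y\subset\Gamma$ loose, for which these two
nearest sets are unique. Their number is bounded independently of $L$. For
each of them fix paths as in Lemma~\ref{lem:cavity}, with $x'=\ell'e_a$. Put
$Y_0=Y\cap B(0,6r)$, which contains $G$ and $G'$. Fix also a smooth path
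$(O_s)_{s\in[0,1]}$ of orthogonal matrices indexed by $Y_0$, such that $O_0$
is the identity and
\begin{equation}\label{eq:rotation}
 (O_1\xi)_p=\xi_{g_p(1)}\qquad\text{for }p\in Y_0\setminus G .
\end{equation}
Such a path exists. Indeed, complete \eqref{eq:rotation} to a permutation
matrix, and if its determinant is $-1$, change the sign of one row indexed by
$G$. We let $O_s$ act on $(\R^d)^{Y_0}$.

A \emph{program} is a triple $P=(a,Y,\iota)$, where $(a,\ell',Y)$ is as above
with the actual value of $\ell'$, and $\iota:Y\to\{2,\dots,N+M\}$ is
injective with $\iota(G)=\{N+1,\dots,N+M\}$. Let $\chi_P$ be the function
\eqref{eq:term}, and let $D_P=\supp j_a\cap\supp\chi_P$. Let $\mathcal A$ be
the event that the $M$ points of $y$ nearest to $x$ carry the last $M$
labels. We have shown that
\begin{equation}\label{eq:programs}
 D_P\subset\mathcal A,\qquad
 \sum_{P\text{ with direction }a}j_a\chi_P=j_a\one_{\mathcal A}.
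\end{equation}
For functions $F$ symmetric in the $y_i$ we have
$\binom nM\langle F\one_{\mathcal A}\rangle=\langle F\rangle$.

\smallskip\noindent\textbf{Step 2: running a program.}
Let $P$ be a program and write $\zeta=(x,y)\in\T^{N+M}$. Define the offsets
$\xi_p=y_{\iota(p)}-x-p$ for $p\in Y_0$. On $D_P$ the Euclidean norm of
$\xi\in(\R^d)^{Y_0}$ is at most $\delta/10$. Set $g_p\equiv p$ for $p\in G$.
On the open set $\{|\xi|<1\}$ define $T_s=T^P_s$ by
\begin{align*}
 (T_s\zeta)_1&=x+g_*(s)+s(\ell-\ell')e_a,\\
 (T_s\zeta)_{\iota(p)}&=x+g_p(s)+(O_s\xi)_p\qquad(p\in Y_0),
\end{align*}
all other coordinates being unchanged. We call the labels in
$\{1\}\cup\iota(Y_0)$ \emph{active}. Each $T_s$ is a volume preserving
diffeomorphism onto its image. It is affine in the active coordinates, and
their number is bounded.

Let $\Pi$ be the projection onto the first $N$ positions, and put
$q^P_s(\zeta)=\Pi T_s\zeta$. For $\zeta\in D_P$ this path has three
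properties.
\begin{enumerate}[(a)]
\item At $s=0$ the tagged sphere is at $x$, and the other spheres occupy the
points of $y$ except the $M$ nearest to $x$. At $s=1$ the same holds with
$x+\ell e_a$ in place of $x$. This follows from \eqref{eq:rotation}.
\item In $q^P_s(\zeta)$, every active center is at distance more than
$1+\delta/4$ from every other center. Indeed, the centers that follow the
paths of Lemma~\ref{lem:cavity} deviate from them by at most $\delta/10$. The
remaining ones are at distance at least $9r-1$ from $x$.
\item $q^P_s(\zeta)\in\Omega_N$ if and only if $y\in\Omega_n$. By (b) and
(G2), both statements say that the inactive centers have mutual distances
greater than one.
\end{enumerate}
Let $E^P_s(\zeta)=U(q^P_s(\zeta))-U(y)$. Pairs of inactive spheres cancel in
this difference. Hence $E^P_s$ and its gradient are bounded on
$D_P\cap\{y\in\Omega_n\}$.

\smallskip\noindent\textbf{Step 3: the field.}
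Put $\kappa_L=\binom nMZ_N/(VZ_n)$. As $n=N+M-1$, Lemma~\ref{lem:ratio} gives
\begin{equation}\label{eq:prefactor}
 C^{-1}\le\kappa_L\le C .
\end{equation}
For $q\in\T^N$ define
\begin{equation}\label{eq:J}
 J(q)=\kappa_L\sum_P\int_0^1\!\int_{\T^M}
 \Big(j_a\,\chi_P\,e^{E^P_s}\,\partial_sq^P_s\Big)
 \big((T^P_s)^{-1}(q,u)\big)\,\md u\,\md s ,
\end{equation}
where the integrand is zero unless $(q,u)\in T^P_sD_P$. Since $D_P$ is a
compact subset of $\{|\xi|<1\}$, the field $J$ is smooth. It is equivariant
under permutations of the labels $2,\dots,N$, because these permute the
programs. Only active spheres move, so (b) implies
Definition~\ref{def:admissible}(i).

By (c) and the change of variables $(q,u)=T^P_s\zeta$, every continuous
vector field $H$ on $\T^N$ satisfies
\begin{equation}\label{eq:weak}
 \int J\cdot H\,\md\mu_N=\binom nM\sum_P
 \Big\langle j_a\chi_P\int_0^1H(q^P_s)\cdot\partial_sq^P_s\,\md s\Big\rangle .
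\end{equation}
Take $H=\nabla F$, where $F$ is smooth and symmetric in $q_2,\dots,q_N$. Let
$\hat F(x,y)$ be the value of $F$ when the tagged sphere is at $x$ and the
others occupy the points of $y$ except the $M$ nearest to $x$. This function
is defined almost everywhere, and it is bounded and symmetric in the $y_i$.
By (a), \eqref{eq:programs} and Lemma~\ref{lem:flow}(ii),
\[
 \int J\cdot\nabla F\,\md\mu_N
 =\sum_{a=1}^2\Big\langle j_a(x,y)\big(\hat F(x+\ell e_a,y)-\hat F(x,y)\big)\Big\rangle=0 .
\]
By equivariance of $J$, the left side vanishes for every smooth $F$. Thus $J$
is admissible. Taking $H$ constant in \eqref{eq:weak}, we find that its flux
is
\begin{equation}\label{eq:flux}
 \int J_1\,\md\mu_N=\sum_{a=1}^2\ell\,\langle j_a\rangle\,e_a
 =\ell\,\langle j_1\rangle\,e_1 .
\end{equation}

\smallskip\noindent\textbf{Step 4: the $H^1$ bound.}
Fix $q\in\Omega_N$. If $(q,u)\in T^P_sD_P$, then all points of $(q,u)$ with
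labels in $\iota(Y)$ lie within distance $20r$ of $q_1$. The number of
centers of $q$ in this ball is bounded. So only boundedly many programs
contribute to \eqref{eq:J} at $q$, and $u$ ranges over a set of bounded
volume.

On $D_P\cap\{y\in\Omega_n\}$ the functions $\chi_P$, $e^{E^P_s}$ and
$\partial_sq^P_s$ are bounded, and so are the Hilbert--Schmidt norms of their
derivatives. The derivative of $(T^P_s)^{-1}$ has bounded operator norm.
Differentiating \eqref{eq:J} and using the Cauchy--Schwarz inequality, we
obtain
\[
 |J(q)|^2+|DJ(q)|^2\le C\sum_P\int_0^1\!\int_{\T^M}
 \Big(\one_{D_P}\big(j_a^2+|\nabla j_a|^2\big)e^{E^P_s}\Big)
 \big((T^P_s)^{-1}(q,u)\big)\,\md u\,\md s .
\]
Integrate against $\mu_N$ and change variables as in \eqref{eq:weak}. A point
$(x,y)$ with $y\in\Omega_n$ lies in boundedly many of the sets $D_P$, and
these are contained in $\mathcal A$. Therefore
\[
 \int\big(|J|^2+|DJ|^2\big)\,\md\mu_N
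 \le\frac C{\kappa_L}\binom nM\sum_{a=1}^2
 \big\langle\one_{\mathcal A}\big(j_a^2+|\nabla j_a|^2\big)\big\rangle\le C',
\]
by \eqref{eq:prefactor} and Lemma~\ref{lem:flow}(iv). In view of
\eqref{eq:flux}, it remains to divide $J$ by $\ell\langle j_1\rangle\ge1$.
\end{proof}

\subsection{A flow through good points}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Put $m=\lfloor L/r\rfloor$ and $\ell=L/m$. For $x\in\T$ and $z$ in the
discrete torus $\Z_m^2$, write $x_z=x+\ell(z_1e_1+z_2e_2)$. Two sites are
adjacent if their $\ell^\infty$ distance is one. A \emph{cluster} of a set of
sites is a connected component. It is \emph{large} if it has more than $m/4$
sites.

\smallskip\noindent\textbf{Step 1: bad points do not percolate.}
Fix $x$, and let $\cB^*=\cB^*(x,y)$ be the set of $z$ for which $x_z$ is not
$3$-good. In this step constants do not depend on $r$.

Consider $h$ sites with mutual $\ell^\infty$ distances at least $22$. The
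balls $B(x_z,10r+3)$ are then disjoint. By Lemma~\ref{lem:empty}, (G1) fails
at all these sites with probability at most $2^{-hM}$. At one site, the pairs
in $\Omega_2$ that violate (G2) have volume at most
$C(r^d+r^{2d-1})\delta\le C/r$. The tuples in $\Omega_{d+2}$ that violate
(G3) have volume at most $Cr^d\ve^{d+1}=C/r$. By \eqref{eq:ruelle}, the
probability that (G2) or (G3) fails at each of the $h$ sites is at most
$(C/r)^h$.

Every set $\Lambda$ of sites has a subset with the above separation and at
least $|\Lambda|/43^2$ elements. Summing over the two types of failure at
each site of this subset gives, for large $r$,
\[
 \mu_n(\Lambda\subset\cB^*)\le\big(2\max\{2^{-M},C/r\}^{1/2}\big)^{|\Lambda|/43^2}.
\]
The number of connected sets of $k$ sites containing a given site is at most
$C^k$. Hence, for large $r$ and every site $z$,
\begin{equation}\label{eq:peierls}
 \mu_n\big(\text{$z$ lies in a cluster of $\cB^*$ with at least $k$ sites}\big)
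 \le e^{-k}.
\end{equation}
In particular $\cB^*$ has a large cluster with probability at most
$m^2e^{-m/4}$.

\smallskip\noindent\textbf{Step 2: a flow around a given set.}
For $\cB\subset\Z_m^2$ we define a flow $\theta^\cB_a(z)$ from $z$ to
$z+e_a$. If $\cB$ has a large cluster, put $\theta^\cB=0$. Otherwise each
cluster, together with the unit squares touching it, lifts to $\Z^2$. A
square touches at most one cluster. Let $\psi(f)=0$ if the square with center
$f$ touches none. If it touches a cluster, let $\psi(f)$ be the mean second
coordinate of that cluster minus the second coordinate of $f$. Put
\begin{align*}
 \theta^\cB_1(z)&=1+\psi\big(z+(\tfrac12,\tfrac12)\big)-\psi\big(z+(\tfrac12,-\tfrac12)\big),\\
 \theta^\cB_2(z)&=\psi\big(z+(-\tfrac12,\tfrac12)\big)-\psi\big(z+(\tfrac12,\tfrac12)\big).
\end{align*}
This flow is divergence free, and it vanishes on every edge with an endpoint
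in $\cB$. Its two components have spatial averages $1$ and $0$. The
construction commutes with translations of $\Z_m^2$.

\smallskip\noindent\textbf{Step 3: smooth dependence on the packing.}
Let $\vartheta$ be a smooth probability density supported in $B(0,\delta/4)$,
and put
\[
 w(x,y)=\int_{\T^n}\one\{x\text{ is $2$-good for }y'\}
 \prod_i\vartheta(y_i'-y_i)\,\md y' .
\]
This function is smooth in $y$. It is invariant under joint translations of
$x$ and $y$, so it is smooth in $(x,y)$. It equals one if $x$ is $3$-good,
and $x$ is good everywhere on its support. It depends only on the $y_i$ in
$B(x,11r)$, so that $|\nabla w|\le C$ for $y\in\Omega_n$.

Given $(x,y)$, let $\cB$ be the random set that contains each $z$
independently with probability $1-w(x_z,y)$. Then $\cB\subset\cB^*$. Define
$j_a(x,y)$ as the expectation of $\theta^\cB_a(0)$. It is a polynomial in the
numbers $w(x_z,y)$, affine in each of them. Hence it is smooth and symmetric
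in the $y_i$. Moreover, $j_a(x_z,y)$ is the expectation of $\theta^\cB_a(z)$.
Step~2 therefore gives (i), (ii), $\langle j_2\rangle=0$ and
$\langle j_1\rangle\ge1-m^2e^{-m/4}$. This proves (iii) as well.

For (iv), note that the derivative of $j_a$ with respect to $w(x_z,y)$ is the
expectation of
\begin{equation}\label{eq:pivotal}
 \theta_a^{\cB\setminus\{z\}}(0)-\theta_a^{\cB\cup\{z\}}(0).
\end{equation}
Only $z\in\cB^*$ contribute to $\nabla j_a$, because $\nabla w=0$ where
$w=1$. For such $z$, both sets in \eqref{eq:pivotal} are contained in
$\cB^*$. Let $\mathcal C$ be the union of the clusters of $\cB^*$ that meet
$\{-1,0,1\}^2$. Suppose first that $\cB^*$ has no large cluster. Then
$|\theta_a^{\cB'}(0)|\le C(1+|\mathcal C|)$ for all $\cB'\subset\cB^*$, and
\eqref{eq:pivotal} vanishes unless $z\in\mathcal C$. So
$|j_a|+|\nabla j_a|\le C(1+|\mathcal C|)^2$. In the remaining case we use the
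crude bound $|j_a|+|\nabla j_a|\le Cm^3$. Now (iv) follows from
\eqref{eq:peierls}.
\end{proof}

\subsection{One step of the cavity}

\begin{proof}[Proof of Lemma~\ref{lem:cavity}]
We concatenate finitely many elementary motions. A change of time makes the
result smooth.

For $x$ on the segment $[0,x']$, let $\varrho=\varrho(x)$ be the distance
from $x$ to the $M$-th nearest point of $Y$. Looseness and a comparison of
volumes give
\[
 (M^{1/d}-1)/2\le\varrho\le3r .
\]
Since $M=\lfloor\alpha r^d\rfloor$, for large $r$ we have
\begin{equation}\label{eq:radius}
 \varrho^2>8dr\qquad\text{and}\qquad\varrho/2>\sigma .
\end{equation}
A \emph{state} is a pair $(x,F)$, where $x\in[0,x']$ and $F$ is a nearest set
for $x$. It stands for the configuration with the tagged sphere at $x$ and
the other spheres on $Y\setminus F$. We must connect $(0,G)$ to $(x',G')$.

For fixed $F$, the points $x$ for which $(x,F)$ is a state form a closed
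interval. The tagged sphere can move freely along it, because all other
centers are at distance at least $\varrho(x)$. Finitely many such intervals
cover $[0,x']$. It is therefore enough to connect two states $(x,F)$ and
$(x,F')$ with the same $x$. We may assume that $F'$ arises from $F$ by adding
one point $p$ and deleting one point $p'$, where $|p-x|=|p'-x|=\varrho$. We
then have to carry a sphere from $p$ to $p'$, in the presence of spheres at
$x$ and on $Y'=Y\setminus(F\cup F')$.

We claim that the sphere at $p$ can be brought to $(p+x)/2$ by a motion after
which all other spheres are back in place. The same then holds for $p'$.
Since $d\ge2$, the two midpoints are joined by a path in
$\partial B(x,\varrho/2)$. This path has distance at least $\varrho/2$ from
$x$ and from $Y'$. Running the motion for $p'$ backwards then finishes the
exchange.

To prove the claim, put $u=(x-p)/\varrho$. The condition $|z-x|\ge\varrho$,
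which holds for all $z\in Y'$, is equivalent to
\begin{equation}\label{eq:outside}
 2\varrho\,(z-p)\cdot u\le|z-p|^2 .
\end{equation}
Join the points of $Y'\cup\{p\}$ whose distance is at most $1+\ve$. The
component of $p$ has at most $d+1$ points, so it lies in $B(p,2d)$. Let
$\kappa=\ve/(4d)$, and dilate this component about $p$ by a factor that
increases from $1$ to $1+\kappa$. Distances within the component increase.
Each of its points moves by at most $\ve/2$, so distances to the rest of $Y'$
stay above $1+\ve/2\ge\sigma$. The dilation also preserves
\eqref{eq:outside}.

After the dilation, every center $z$ other than $p$ and $x$ satisfies
\eqref{eq:outside} and $|z-p|\ge\sigma+\kappa$. Since $1\le\sigma+\kappa\le2$,
for $0\le t\le\varrho/2$ we get
\begin{align*}
 |z-p-tu|^2&\ge(1-t/\varrho)\,|z-p|^2+t^2\\
 &\ge(\sigma+\kappa)^2-\frac{(\sigma+\kappa)^4}{4\varrho^2}
 \;\ge\;\sigma^2+2\kappa-\frac4{\varrho^2}\;>\;\sigma^2,
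\end{align*}
where the last step uses \eqref{eq:radius}. So the sphere at $p$ can move in
a straight line to $(p+x)/2$. We then undo the dilation. This causes no
contact, since the dilated points remain at distance at least $\varrho$ from
$x$. The claim is proved. All points that have moved stay in $B(0,5r+2d+1)$,
which gives (iii).
\end{proof}

We can now prove the two main results.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The upper bound is Lemma~\ref{lem:key}(i). Apply Lemma~\ref{lem:key}(ii) to
the field of Proposition~\ref{prop:field}. Since $|K|\le|DJ|$,
\[
 \E\big[(e\cdot Q_t)^2\big]\ge\frac{t^2}{C\big(1+(\gamma+\gamma^{-1})t/2\big)},
\]
which gives the lower bound. For $t\ge1$ the second moment is thus at least
$c\gamma t/(1+\gamma^2)$, while the fourth moment is at most
$12t^2/\gamma^2$. The last assertion follows from the Paley--Zygmund
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
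By stationarity and Lemma~\ref{lem:key}(i),
\[
 \E\big[(e\cdot(Q_t-Q_s))^4\big]\le12\,(t-s)^2/\gamma^2 .
\]
This bound is preserved by weak limits and by diffusive rescaling.
Kolmogorov's criterion gives both tightness statements. The bound also makes
the squares uniformly integrable, so the second moments converge in both
limits. The assertions now follow from \eqref{eq:main}.
\end{proof}

\appendix

\section{The stationary dynamics}

We construct the process by gluing excursions of the dynamics without cores.
This is the usual representation of a billiard flow as a suspension over its
collision map.

\begin{proof}[Proof of Proposition~\ref{prop:dynamics}]
Call the solution of \eqref{eq:sde} on all of $\T^N\times\R^{dN}$ the
\emph{free process}, and let $\cL$ be its generator. We add a constant to $U$
so that $\pi=e^{-U}\md q\otimes\cN$ is a probability measure. The free
process is stationary and ergodic under $\pi$, see \cite{MS}. The adjoint of
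$\cL$ in $L^2(\pi)$ is $\Theta\cL\Theta$. Hence the stationary free process,
indexed by $\R$, has the same law as $(\Theta X_{-t})_t$. Steps 1 and 2
concern this process.

\smallskip\noindent\textbf{Step 1: contacts are simple.}
The function $h_{ij}(t)=|q_i(t)-q_j(t)|-1$ is $C^1$ near its zeros. The
expected time in $[0,1]$ during which $|h_{ij}|<\eta$ is $O(\eta)$. At a zero
with vanishing derivative, this time divided by $\eta$ would tend to
infinity as $\eta\to0$. By Fatou's lemma there is almost surely no such zero.

For two different pairs, the expected time during which both functions are
smaller than $\eta$ in absolute value is $O(\eta^2)$. A common zero would
make this time at least of order $\eta$. So there is almost surely no common
zero. Finally, the number of zeros of $h_{ij}$ in $(0,1)$ is at most
\[
 \liminf_{\eta\to0}\frac1{2\eta}\int_0^1\one\{|h_{ij}|<\eta\}\,|\dot h_{ij}|\,\md t,
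\]
which has finite expectation.

\smallskip\noindent\textbf{Step 2: entrance and exit laws.}
On the part of $\partial\Omega_N$ where exactly one pair is in contact, let
$\mathbf n$ be the inward unit normal and $\md S$ the surface measure. Put
\[
 \nu_\pm=(v\cdot\mathbf n)^\pm\,e^{-U}\,\md S\,\md\cN .
\]
Let $\lambda_+$ and $\lambda_-$ be the intensities per unit time of the
states in which the process enters and leaves $\Omega_N$. They are finite by
Step~1. For a smooth compactly supported $F$, apply It\^o's formula to
$F(X_t)\one_{\Omega_N}(q(t))$. Stationarity and the divergence theorem give
\[
 \lambda_+(F)-\lambda_-(F)=-\int_{\Omega_N\times\R^{dN}}\cL F\,\md\pi
 =\nu_+(F)-\nu_-(F).
\]
The measures with index $+$ and those with index $-$ live on disjoint sets.
Hence $\lambda_\pm=\nu_\pm$.

Let $\mathbf P_z$ be the law of the free process started in an entering state
$z$ and stopped on leaving $\Omega_N$. Put
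$\mathbf N=\int\nu_+(\md z)\,\mathbf P_z$. By the strong Markov property, the
excursions in $\Omega_N$ have intensity $\md t\otimes\mathbf N$. By
ergodicity they all have finite duration. Their intensity does not change if
we index them by their final time. Therefore the final state has law $\nu_-$
under $\mathbf N$, and $\mathbf N$ is invariant under time reversal combined
with $\Theta$. By Campbell's formula, the occupation measure of $\mathbf N$
is the restriction of $\pi$ to $\Omega_N\times\R^{dN}$.

\smallskip\noindent\textbf{Step 3: gluing.}
The collision rule \eqref{eq:collision} is the reflection
$R(q,v)=(q,v-2(v\cdot\mathbf n)\mathbf n)$. It is an involution, it commutes
with $\Theta$, and it maps $\nu_-$ to $\nu_+$. Consider the Markov chain of
excursions in which an excursion ending at $z$ is followed by one with law
$\mathbf P_{Rz}$. The finite measure $\mathbf N$ is invariant for this chain.
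In the two-sided stationary chain the durations are positive, so their sums
diverge in both directions by the ergodic theorem.

Concatenate the excursions, and choose the origin of time according to
Lebesgue measure within the excursion with index zero. After normalization
this suspension is a stationary process with marginal $\mu_N\otimes\cN$. By
the Markov property of the excursions, it evolves from $X_0$ according to
\eqref{eq:sde} and \eqref{eq:collision}. Its collisions are binary and do not
accumulate.

It remains to reverse time. Given an excursion that starts at $z$, the
preceding one has the law $\mathbf N$ conditioned to end at $Rz$. By Step~2,
the reversal of that preceding excursion has law
$\mathbf P_{\Theta Rz}=\mathbf P_{R\Theta z}$. The reversal of the given
excursion ends at $\Theta z$. So the reversed chain has the same law as the
original chain, and the same is true of the suspensions.
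\end{proof}

\end{document}
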